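\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\B}{\mathbb{B}^m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Spectral radii of composition operators]{Spectral radii of composition operators with smooth symbols on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectral radius and essential spectral radius of every bounded composition operator whose symbol is smooth on the closed unit ball of $\C^m$. The result holds on a scale of spaces containing the Drury-Arveson, Hardy and Bergman spaces. The answer is a maximum over invariant measures on the sphere, involving an entropy, the boundary dilatation and a tangential Jacobian. As a consequence, Cowen's one-variable formula fails in every dimension $m\geq 2$, for elliptic, parabolic and hyperbolic symbols alike. On the Hardy and Bergman spaces the tangential Jacobian is the only obstruction to it. The main tool is an estimate for the essential norm whose constants do not depend on the symbol.
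\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A holomorphic self-map $\varphi$ of the unit ball $\B\subset\C^m$ determines a \emph{composition operator} $C_\varphi f=f\circ\varphi$. We consider it on the Hilbert spaces $H^2_{m,\beta}$, $\beta>0$, with reproducing kernels
$$
k_\beta(z,w)=(1-\langle z,w\rangle)^{-\beta}.
$$
The values $\beta=1$, $m$ and $m+1$ give the Drury-Arveson, Hardy and Bergman spaces. A basic problem is to read off the spectral radius $r(C_\varphi)$ from the dynamics of $\varphi$. Cowen \cite{Cowen} solved it for the Hardy space of the disk, and on the present scale his answer takes the form
\begin{equation}\label{E:cowen}
r(C_\varphi)=\alpha^{-\beta/2}.
\end{equation}
Here $\alpha$ is the dilatation coefficient at the Denjoy-Wolff point, and $\alpha=1$ if $\varphi$ has an interior fixed point. We call (\ref{E:cowen}) \emph{Cowen's formula}.

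Jury \cite{JuryLFT} proved (\ref{E:cowen}) for linear fractional maps of the ball. He conjectured it for the \emph{Schur-Agler class}, the maps for which $k_1(z,w)/k_1(\varphi(z),\varphi(w))$ is a positive kernel, and later proved that conjecture \cite{JuryVal}. For linear fractional maps the whole spectrum has also been studied \cite{Bayart,BC,JC}. Jury's results rest on a bound for $\|C_\varphi\|$ in terms of $\varphi(0)$ alone \cite{JuryPAMS}, and no such bound holds for general self-maps. For maps which are smooth on the closed ball, a theorem of Wogen \cite{Wogen} decides exactly when $C_\varphi$ is bounded. But this criterion is qualitative, and it does not say how fast the norms of the powers of $C_\varphi$ grow.

In this paper we find the spectral radius throughout Wogen's class. Cowen's formula turns out to be false there. For instance, when $0<a<1$ the polynomial
$$
\varphi(z_1,z_2)=\Big(z_1+\tfrac{1-a^2}{2}\,z_2^2,\ az_2\Big)
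$$
is an injective self-map of $\mathbb B^2$ fixing the origin, and $C_\varphi$ is bounded on every $H^2_{2,\beta}$, but its spectral radius is $a^{-1/2}$. The correct formula is Theorem~\ref{T:main}. It contains a factor with no one-variable counterpart, which measures contraction in those real directions along which all the iterates stay tangent to the sphere beyond second order.

The rest of this section introduces the boundary invariants and states the formula. In Section~\ref{S:ess} we estimate the essential norm, and in Section~\ref{S:specrad} we apply the estimate to the iterates and prove the formula. Section~\ref{S:cowen} gives conditions under which it reduces to (\ref{E:cowen}), together with counterexamples of every dynamical type.

\subsection{Boundary invariants}
Fix $\beta>0$, and let $N$ be the least integer with $N\geq2$ and $\beta+2N>m+1$. We call a holomorphic map $\varphi:\B\to\B$ \emph{smooth} if its derivatives of order at most $N$ extend continuously to $\overline{\B}$. On the Hardy and Bergman spaces this just means $C^2$. Compositions of smooth maps are smooth, and $\varphi_n$ denotes the $n$th iterate of $\varphi$.

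The \emph{contact set} of a smooth map is
$$
E=\{\zeta\in\partial\B:|\varphi(\zeta)|=1\}.
$$
Let $\zeta\in E$ and $\eta=\varphi(\zeta)$. The function $\re\langle\varphi,\eta\rangle$ attains its maximum over $\overline{\B}$ at $\zeta$, so there is a number $d=d(\zeta)\geq0$ with
\begin{equation}\label{E:d}
\langle\varphi'(\zeta)x,\eta\rangle=d\,\langle x,\zeta\rangle\qquad(x\in\C^m).
\end{equation}
Thus $(1-|\varphi(r\zeta)|^2)/(1-r^2)\to d(\zeta)$ as $r\to1$. The Schwarz-Pick inequality \cite[Theorem 8.1.4]{Rudin} says that $|1-\langle z,w\rangle|^2/((1-|z|^2)(1-|w|^2))$ does not increase when $\varphi$ is applied to both points. Using the pairs $(r\zeta,0)$ and $(r\zeta,r\zeta')$, where $\zeta'\in E$, and letting $r\to1$, we get
\begin{gather}
d(\zeta)\geq\frac{1-|\varphi(0)|}{1+|\varphi(0)|}>0,\label{E:dlower}\\
|1-\langle\varphi(\zeta),\varphi(\zeta')\rangle|^2\leq d(\zeta)d(\zeta')\,|1-\langle\zeta,\zeta'\rangle|^2.\label{E:twopoint}
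\end{gather}

\begin{defn}
For $\zeta\in E$ and $v$ in the complex tangent space $\zeta^\perp$, put
\begin{align*}
L_\zeta v&=d^{-1/2}\varphi'(\zeta)v, & A_\zeta(v)&=d^{-1}\langle\varphi''(\zeta)(v,v),\eta\rangle,\\
q_\zeta(v)&=|v|^2-\re A_\zeta(v), & g_\zeta(v)&=q_\zeta(v)-|L_\zeta v|^2.
\end{align*}
The map $\varphi$ satisfies \emph{Wogen's condition} if $q_\zeta$ is positive definite for every $\zeta\in E$.
\end{defn}

By (\ref{E:d}), $L_\zeta$ maps $\zeta^\perp$ into $\eta^\perp$. We regard $q_\zeta$ and $g_\zeta$ as quadratic forms on a real Euclidean space of dimension $2m-2$, and compute determinants in an orthonormal basis. (In dimension zero a determinant is $1$.) For a unit vector $v\in\zeta^\perp$, Taylor's formula gives
\begin{equation}\label{E:flat}
1-|\varphi(\zeta\cos t+v\sin t)|^2=d\,g_\zeta(v)\,t^2+o(t^2).
\end{equation}
Hence $g_\zeta\geq0$. Multiplying $v$ by unimodular scalars, we obtain
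\begin{equation}\label{E:LA}
|L_\zeta v|^2+|A_\zeta(v)|\leq|v|^2 .
\end{equation}
In particular $L_\zeta$ is a contraction and $0\leq g_\zeta(v)\leq q_\zeta(v)\leq2|v|^2$.

\begin{lem}\label{L:chain}
Let $\varphi,\psi$ be smooth and let $\zeta$ be a contact point of $\psi\circ\varphi$. Then $\zeta$ is a contact point of $\varphi$ and $\varphi(\zeta)$ is one of $\psi$. With the invariants evaluated at these points,
$$
d^{\psi\circ\varphi}=d^\psi d^\varphi,\qquad L^{\psi\circ\varphi}=L^\psi L^\varphi,
$$
$$
g^{\psi\circ\varphi}=g^\varphi+g^\psi\circ L^\varphi,\qquad q^{\psi\circ\varphi}=g^\varphi+q^\psi\circ L^\varphi .
$$
\end{lem}
\begin{proof}
The first assertion holds because $\psi(\B)\subset\B$. The chain rule and (\ref{E:d}) give the first two identities, and also $A^{\psi\circ\varphi}=A^\varphi+A^\psi\circ L^\varphi$. The other two follow.
\end{proof}

We write $E_n,d_n,L_n,g_n,q_n$ for the objects attached to $\varphi_n$. The compact sets $E_n$ decrease to a set $K$, which consists of the points whose whole orbit lies on the sphere. It satisfies $\varphi(K)\subset K$.

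\begin{defn}
For $\zeta\in K$, the \emph{flat subspace} is the real vector space
$$
V_\zeta=\{v\in\zeta^\perp: g_{n,\zeta}(v)=0\text{ for all }n\geq1\}.
$$
The \emph{tangential Jacobian} $J(\zeta)\leq1$ is the factor by which $L_\zeta$ multiplies Euclidean volume on $V_\zeta$. If $V_\zeta=\{0\}$ then $J(\zeta)=1$.
\end{defn}

By (\ref{E:flat}), $V_\zeta$ consists of the directions along which every $1-|\varphi_n|^2$ vanishes beyond second order.

We will see that if $C_\varphi$ is bounded, then $J$ is bounded away from zero and the fibers of $\varphi|_E$ are finite. Let $\mathcal M$ be the set of $\varphi$-invariant Borel probability measures on $K$. Each $\mu\in\mathcal M$ disintegrates as $\int\mu_\eta\,d\mu(\eta)$, where $\mu_\eta$ is a probability on the finite set $\varphi^{-1}(\eta)$. Following Ruelle \cite{Ruelle}, the \emph{folding entropy} of $\mu$ is
$$
F(\mu)=\int H(\mu_\eta)\,d\mu(\eta),\qquad\text{where } H(p)=-\sum_j p_j\log p_j .
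$$
It vanishes if $\varphi$ is injective on $K$. We write $\|\cdot\|_e$ for the essential norm and $r_e$ for the essential spectral radius.

\begin{thm}\label{T:main}
Let $\beta>0$, and let $\varphi$ be a smooth self-map of $\B$ such that $C_\varphi$ is bounded on $H^2_{m,\beta}$. Then $r(C_\varphi)=\max\{1,r_e(C_\varphi)\}$, and
\begin{align}
r_e(C_\varphi)^2&=\max_{\mu\in\mathcal M}\ \exp\Big(F(\mu)-\int\log(d^\beta J)\,d\mu\Big)\label{E:main}\\
&=\lim_{n\to\infty}\Bigg(\sup_{\eta\in K}\ \sum_{\varphi_n(\zeta)=\eta}\ \prod_{k=0}^{n-1}\frac1{(d^\beta J)(\varphi_k(\zeta))}\Bigg)^{1/n}.\label{E:transfer}
\end{align}
Both expressions are interpreted as $0$ if $K$ is empty.
\end{thm}

For nonnegative quantities, $a\sim b$ will mean that $C^{-1}b\leq a\leq Cb$ for a constant $C$. We specify what $C$ may depend on whenever this matters.

\section{Essential norms}\label{S:ess}

On the Hardy space of the disk the essential norm was computed by Shapiro \cite{Shapiro}, and expressed through boundary measures by Cima and Matheson \cite{CimaMath}. For a smooth symbol whose contact set is finite, its square is the largest sum of the numbers $1/|\varphi'(\zeta)|$ over a fiber. The next theorem is a counterpart in the ball.

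\begin{thm}\label{T:ess}
Let $\varphi$ be smooth. Then $C_\varphi$ is bounded on $H^2_{m,\beta}$ if and only if $\varphi$ satisfies Wogen's condition. In that case $\varphi|_E$ is locally injective, and
\begin{equation}\label{E:ess}
\|C_\varphi\|_e^2\sim Z(\varphi):=\sup_{\eta\in\partial\B}\ \sum_{\varphi(\zeta)=\eta}\frac{1}{d(\zeta)^\beta\sqrt{\det q_\zeta}},
\end{equation}
with constants depending only on $m$ and $\beta$.
\end{thm}

Under somewhat stronger smoothness assumptions, the boundedness criterion is due to Wogen \cite{Wogen} for the Hardy space, to Koo and Smith \cite{KS} for Bergman spaces, and to Koo and Park \cite{KP} for holomorphic Sobolev spaces. Like these authors we work with Carleson measures. The new point is (\ref{E:ess}), whose constants allow it to be applied to all iterates at once.

Abbreviate $H^2_{m,s}$ to $H_s$, and let $R=\sum z_j\partial_j$. The monomials are orthogonal in $H_s$, with $\|z^{\mathbf j}\|_s^2=\mathbf j!\,\Gamma(s)/\Gamma(s+|\mathbf j|)$. It follows that the inclusion $H_s\subset H_t$ is compact for $s<t$, that $\partial_j:H_s\to H_{s+2}$ is bounded, and that $I+R:H_s\to H_{s+2}$ is an isomorphism. For $\gamma>m$ the norm of $H_\gamma$ is that of $L^2(\nu_\gamma)$, where
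$$
d\nu_\gamma=c_\gamma(1-|z|^2)^{\gamma-m-1}d\nu
$$
and $\nu$ is Lebesgue measure.

Put $S(\eta,h)=\{z\in\B:|1-\langle z,\eta\rangle|<h\}$. For a finite positive measure $\mu$ on $\B$ and $\gamma>m$, the Carleson embedding theorem \cite[Theorem 2.38]{CM} states that the inclusion $I_\mu:H_\gamma\to L^2(\mu)$ satisfies $\|I_\mu\|^2\sim\sup_{\eta,h}h^{-\gamma}\mu(S(\eta,h))$. We also use the standard variant (compare \cite{Choe})
\begin{equation}\label{E:carleson}
\|I_\mu\|_e^2\sim[\mu]:=\limsup_{h\to0}\ \sup_{\eta\in\partial\B}h^{-\gamma}\mu(S(\eta,h)).
\end{equation}
In both statements the constants depend only on $m$ and $\gamma$. The lower bound in (\ref{E:carleson}) comes from testing on the normalized kernels at $(1-h)\eta$, which tend weakly to zero. For the upper bound, discard the part of $\mu$ on $|z|\leq1-h$, whose embedding is compact. Then apply the embedding theorem to the rest, noting that for $h'>h$ the set $S(\eta,h')\cap\{|z|>1-h\}$ is covered by $C(h'/h)^m$ sets $S(\eta_j,2h)$.

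\begin{prop}\label{P:window}
Let $\varphi$ be smooth and $\gamma>m$. For a continuous function $u\geq0$ on $\overline{\B}$, let $\mu_u$ be the image of the measure $u\,d\nu_\gamma$ under $\varphi$. If Wogen's condition fails, then $[\mu_1]=\infty$. If it holds, then $\varphi|_E$ is locally injective and
$$
[\mu_u]\sim\sup_{\eta\in\partial\B}\ \sum_{\varphi(\zeta)=\eta}\frac{u(\zeta)}{d(\zeta)^\gamma\sqrt{\det q_\zeta}},
$$
with constants depending only on $m$ and $\gamma$.
\end{prop}

\begin{proof}
We first work near one point $\zeta\in E$. After a rotation of the domain, $\zeta=e_1$. Put $\eta=\varphi(\zeta)$ and drop the subscript $\zeta$.

For $(x,v)\in\C\times\C^{m-1}$ let $z_h=(1-hx,\sqrt h\,v)$. This substitution has real Jacobian $h^{m+1}$. If $2\re x>|v|^2$, then as $h\to0$
$$
\frac{1-|z_h|^2}{h}\to2\re x-|v|^2,\qquad
\frac{1-\langle\varphi(z_h),\eta\rangle}{h}\to y:=d\,\big(x-\tfrac12A(v)\big).
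$$
Moreover $2\re x-|v|^2=2d^{-1}\re y-q(v)$. Let $U$ be any neighborhood of $\zeta$. By Fatou's lemma, followed by the change of variable from $x$ to $y$,
\begin{multline}\label{E:fatou}
\liminf_{h\to0}\ h^{-\gamma}\int_{U\cap\varphi^{-1}(S(\eta,h))}u\,d\nu_\gamma\\
\geq\frac{c_\gamma u(\zeta)}{d^2}\iint\big(2d^{-1}\re y-q(v)\big)^{\gamma-m-1}d\nu(v)\,d\nu(y),
\end{multline}
the integral being over $|y|<1$, $q(v)<2d^{-1}\re y$. If $q$ is degenerate, the integral is infinite, which proves the first assertion. If $q$ is positive definite, choose linear coordinates $v'$ with $|v'|^2=d\,q(v)$. The right side of (\ref{E:fatou}) then becomes $c\,u(\zeta)d^{-\gamma}(\det q)^{-1/2}$, with $c=c(m,\gamma)>0$.

The matching upper bound has to be uniform for target points near $\eta$.

\begin{claim}\label{C:local}
If $q$ is positive definite, there are neighborhoods $U$ of $\zeta$ in $\overline{\B}$ and $W$ of $\eta$ in $\partial\B$ such that each $\omega\in W$ has at most one preimage in $U$, and for all $h>0$
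$$
\nu_\gamma\big(U\cap\varphi^{-1}(S(\omega,h))\big)\leq C(m,\gamma)\,h^\gamma d^{-\gamma}(\det q)^{-1/2}.
$$
\end{claim}

\emph{Proof of claim:} Use the coordinates
$$
z=\big(e^{it}(1-\rho-|v|^2)^{1/2},\,v\big),\qquad\rho=1-|z|^2\geq0,
$$
in which $d\nu(z)=\frac12\,d\rho\,dt\,d\nu(v)$. The function $\Phi_\omega(\rho,t,v)=1-\langle\varphi(z),\omega\rangle$ is $C^2$ in all its variables and has nonnegative real part. At the origin,
$$
\partial_\rho\Phi_\eta=d/2,\qquad\partial_t\Phi_\eta=-id,\qquad\partial_v\Phi_\eta=0,
$$
and $\re\Phi_\eta(0,0,v)=\frac d2q(v)+o(|v|^2)$.

By the implicit function theorem, the equation $s=-\operatorname{Im}\Phi_\omega(0,t,v)$ has a $C^2$ solution $t=t_\omega(s,v)$ for $|s|,|v|,|\omega-\eta|<\epsilon$, and $t_\eta(0,v)=O(|v|^2)$. Put
$$
G_\omega(s,v)=\re\Phi_\omega(0,t_\omega(s,v),v)\geq0 .
$$
The gradient of $\re\Phi_\eta(0,\cdot,\cdot)$ vanishes at the origin, so $G_\eta(0,v)=\frac d2q(v)+o(|v|^2)$. Since $q$ is positive definite, we may decrease $\epsilon$ so that the second derivative of $G_\omega(s,\cdot)$ in any direction $w$ is at least $\frac d2q(w)$, and also $|\partial_st_\omega|\leq2/d$.

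Now take for $U$ a small box in $(\rho,t,v)$, and take $W$ small. We arrange that, for $z\in U$ and $\omega\in W$, the pair $(t,v)$ lies in the range of this parametrization, $\re\partial_\rho\Phi_\omega\geq d/4$, and $|\partial_\rho\Phi_\omega|\leq d$.

Suppose $z\in U$ and $|\Phi_\omega(\rho,t,v)|\leq h$. Since $\re\Phi_\omega(0,t,v)\geq0$, we have $\rho\leq4h/d$. Hence $|\Phi_\omega(0,t,v)|\leq5h$, and so $|s|\leq5h$ and $G_\omega(s,v)\leq5h$. If $v$ and $\tilde v$ both satisfy the last inequality for the same $s$, then convexity gives
$$
0\leq G_\omega\Big(s,\frac{v+\tilde v}2\Big)\leq5h-\frac d{16}\,q(v-\tilde v).
$$
For fixed $s$, therefore, $v$ is confined to an ellipsoid of volume $C(h/d)^{m-1}(\det q)^{-1/2}$. Integration in $s$ contributes a factor $Ch/d$, and integration of $\rho^{\gamma-m-1}$ contributes $C(h/d)^{\gamma-m}$. This is the required estimate. Taking $h=0$ in the same argument gives $\rho=s=0$ and $v=\tilde v$, so the preimage is unique. The claim is proved.

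Assume now Wogen's condition. By the claim $\varphi|_E$ is locally injective, so its fibers are finite. Summing (\ref{E:fatou}) over disjoint neighborhoods of the points of a fiber gives the lower bound for $[\mu_u]$.

For the upper bound, choose $h_k\to0$ and $\eta_k\to\eta$ realizing the upper limit which defines $[\mu_u]$. By compactness, the sets $\varphi^{-1}(S(\eta_k,h_k))$ eventually lie in any given neighborhood of the finite, possibly empty, set $\varphi^{-1}(\eta)$. Apply the claim at each point of this set with $\omega=\eta_k$, and use the continuity of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ess}]
The inequality $\|C_\varphi\|\leq c$ on $H_\beta$ is equivalent to positivity of the kernel $c^2k_\beta(z,w)-k_\beta(\varphi(z),\varphi(w))$. By the Schur product theorem, boundedness on $H_\beta$ therefore implies boundedness on $H_{n\beta}$ for every positive integer $n$. Taking $n\beta>m$, we get Wogen's condition from Proposition~\ref{P:window}.

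Conversely, assume Wogen's condition. Put $\gamma=\beta+2N>m+1$. By Proposition~\ref{P:window}, $\mu_1$ is a Carleson measure for $H_\gamma$, so $C_\varphi$ is bounded on $H_\gamma$. Let $\Lambda=(I+R)^N$, an isomorphism from $H_\beta$ onto $H_\gamma$, and let $b=\langle R\varphi,\varphi\rangle$. The function $b$ is continuous on $\overline{\B}$ and equals $d$ on $E$. We will show that
\begin{equation}\label{E:modcompact}
f\mapsto\Lambda(f\circ\varphi)-b^N\cdot(\Lambda f)\circ\varphi
\end{equation}
is compact from $H_\beta$ to $L^2(\nu_\gamma)$. Granting this, $C_\varphi$ is bounded on $H_\beta$, and $\|C_\varphi\|_e\sim\|I_{\mu_u}\|_e$ with $u=|b|^{2N}$ and constants depending only on $m,\beta$. Since $d^{2N-\gamma}=d^{-\beta}$, the theorem then follows from (\ref{E:carleson}) and Proposition~\ref{P:window}.

Write $w=\varphi(z)$ and $x=R\varphi(z)$. By the chain rule, $\Lambda(f\circ\varphi)$ is the sum of $f^{(N)}(w)(x,\dots,x)$ and of bounded functions multiplied by $(\partial^{\mathbf j}f)\circ\varphi$ with $|\mathbf j|<N$. The latter terms are compact, because $\partial^{\mathbf j}:H_\beta\to H_\gamma$ is. Likewise
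$$
f^{(N)}(w)(w,\dots,w)=R(R-1)\cdots(R-N+1)f(w)
$$
differs from $\Lambda f(w)$ by a compact term. It remains to treat
$$
f^{(N)}(w)(x,\dots,x)-f^{(N)}(w)(bw,\dots,bw).
$$
By multilinearity this is a sum of bounded functions multiplied by expressions
$$
G'(w)(x-bw)=\sum_ix_i\big(\partial_iG(w)-\overline{w_i}\,RG(w)\big),\qquad G=\partial^{\mathbf j}f,\quad|\mathbf j|=N-1.
$$
The map $f\mapsto G$ is bounded into $H_{\gamma-2}$, hence compact into $H_{\gamma-1}$. Also $\sum_i|\partial_iG-\overline{w_i}RG|^2\leq|\nabla G|^2-|RG|^2$. So it suffices to prove
\begin{equation}\label{E:tangential}
\int\big(|\nabla G|^2-|RG|^2\big)\,d\mu_1\leq C\|G\|_{\gamma-1}^2 .
\end{equation}

Let $\psi_w$ be the involutive automorphism exchanging $0$ and $w$, and let $D(w)=\psi_w(\frac12\B)$. We use the following facts from \cite[Chapter 2]{Zhu}. The relations $z\in D(w)$ and $w\in D(z)$ are equivalent, and they imply $1-|z|^2\sim1-|w|^2\sim|1-\langle z,w\rangle|$. Moreover
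\begin{align*}
(1-|w|^2)\big(|\nabla G(w)|^2-|RG(w)|^2\big)&=|\nabla(G\circ\psi_w)(0)|^2\\
&\leq\frac{C}{(1-|w|^2)^{m+1}}\int_{D(w)}|G|^2\,d\nu,
\end{align*}
the inequality being a Cauchy estimate. The Carleson condition gives $\mu_1(D(z))\leq C(1-|z|^2)^\gamma$. By Fubini's theorem, the left side of (\ref{E:tangential}) is at most $C\int|G|^2(1-|z|^2)^{\gamma-m-2}d\nu$. Since $\gamma-1>m$, this proves (\ref{E:tangential}).
\end{proof}

\section{Spectral radii}\label{S:specrad}

We first recall what is needed from iteration theory. A self-map of $\B$ is \emph{elliptic} if it has a fixed point in $\B$. Its orbits are then relatively compact, and we put $\alpha=1$. Otherwise, by MacCluer's theorem \cite{MacCluer}, all orbits converge to a \emph{Denjoy-Wolff point} $\tau\in\partial\B$, and
$$
\alpha:=\liminf_{z\to\tau}\frac{1-|\varphi(z)|^2}{1-|z|^2}\in(0,1].
$$
Such a map is \emph{parabolic} if $\alpha=1$ and \emph{hyperbolic} if $\alpha<1$. If it is smooth then $\varphi(\tau)=\tau$, and $d(\tau)=\alpha$ by the Julia-Carath\'eodory theorem \cite[Theorem 8.5.6]{Rudin}. In all cases the definition of $\alpha$ gives
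\begin{equation}\label{E:escape}
\liminf_{n\to\infty}\,(1-|\varphi_n(z)|^2)^{1/n}\geq\alpha\qquad(z\in\B).
\end{equation}

For the rest of this section $\varphi$ is smooth and $C_\varphi$ is bounded. Since $C_\varphi^n=C_{\varphi_n}$, every iterate satisfies Wogen's condition, and Theorem~\ref{T:ess} gives
\begin{equation}\label{E:proto}
r_e(C_\varphi)^2=\lim_{n\to\infty}Z(\varphi_n)^{1/n}.
\end{equation}
To evaluate this limit we must understand the determinants of the forms $q_n$, and then the sums over fibers.

\begin{prop}\label{P:det}
The following statements hold.
\begin{itemize}
\item[(a)] $\det q_{n+k,\zeta}\geq4^{1-m}\det q_{n,\zeta}\,\det q_{k,\varphi_n(\zeta)}$ for $\zeta\in E_{n+k}$.
\item[(b)] $J$ is lower semicontinuous on $K$ and bounded away from zero.
\item[(c)] For every $\mu\in\mathcal M$,
$$
\lim_{n\to\infty}\frac1{2n}\int\log\det q_{n,\zeta}\,d\mu(\zeta)=\int\log J\,d\mu .
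$$
\end{itemize}
\end{prop}

\begin{proof}
(a) Identify quadratic forms with real symmetric operators. Put $M=\frac12q_{k,\varphi_n(\zeta)}$, so that $0\leq M\leq I$, and define $Bv=(g_n^{1/2}v,L_nv)$. Then $q_n=B^*B$, and Lemma~\ref{L:chain} gives $q_{n+k}\geq B^*(I\oplus M)B$. Write $B=Uq_n^{1/2}$ with $U$ an isometry. By the interlacing of eigenvalues, the compression $U^*(I\oplus M)U$ has determinant at least $\det M$. Hence $\det q_{n+k}\geq\det q_n\det M$, which is (a).

(b) On $V_\zeta$ we have $|L_\zeta v|^2=q_\zeta(v)\geq c|v|^2$, where $c>0$ is independent of $\zeta$ by compactness. This bounds $J$ from below. Suppose $\zeta_j\to\zeta$. After passing to a subsequence, $V_{\zeta_j}$ converges to a subspace $V'$, and $V'\subset V_\zeta$ because each $g_n$ is continuous. Then $J(\zeta_j)$ tends to the volume factor of $L_\zeta$ on $V'$. This is at least $J(\zeta)$, since $L_\zeta$ is a contraction. The same argument shows that $\dim V_\zeta$ is upper semicontinuous.

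(c) Fix $\zeta\in K$, and let $P$ be the real orthogonal projection of $\zeta^\perp$ onto the complement of $V_\zeta$. By Lemma~\ref{L:chain} the forms $g_n$ increase with $n$. Their null spaces therefore equal $V_\zeta$ from some $n_0$ on, and there is $c_\zeta>0$ with
$$
c_\zeta|Pv|^2\leq g_n(v)\leq2|Pv|^2\qquad(n\geq n_0).
$$
Since $|L_nPv|\leq|Pv|$, it follows that
$$
q_n(v)=g_n(v)+|L_nv|^2\sim|Pv|^2+|L_n(I-P)v|^2,
$$
with constants depending on $\zeta$ but not on $v$ or on $n\geq n_0$. Taking determinants,
\begin{equation}\label{E:detJ}
\det q_{n,\zeta}\sim J_n(\zeta)^2,
\end{equation}
where $J_n(\zeta)$ is the volume factor of $L_n$ on $V_\zeta$.

By Lemma~\ref{L:chain} and the proof of (b), $L_\zeta$ maps $V_\zeta$ injectively into $V_{\varphi(\zeta)}$. Thus $\dim V_{\varphi(\zeta)}\geq\dim V_\zeta$. The two sides have the same $\mu$-integral, so they agree almost everywhere. For almost every $\zeta$, then, the flat subspaces along the orbit are mapped onto one another, and $J_n(\zeta)=\prod_{k<n}J(\varphi_k(\zeta))$. By (\ref{E:detJ}),
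$$
\frac1{2n}\log\det q_{n,\zeta}-\frac1n\sum_{k<n}\log J(\varphi_k(\zeta))\to0\qquad\mu\text{-a.e.}
$$
These functions are uniformly bounded, by (a), (b) and the inequality $\det q_n\leq4^{m-1}$. Integration gives (c).
\end{proof}

The sums over fibers are handled by a variational principle. For additive potentials and globally defined maps it is the variational principle for preimage pressure \cite{WZ,LWZ}. Formulas of this type for weighted shifts and transfer operators go back further; see \cite{LS}. We need a version for subadditive potentials and a partially defined map, so we include a proof. It follows Misiurewicz's proof of the classical variational principle and its subadditive form in \cite{CFH}.

\begin{prop}\label{P:var}
Let $X$ be a compact metric space, $Y\subset X$ closed, and $T:Y\to X$ continuous and locally injective. Let $Y_n$ be the domain of $T^n$. Suppose $f_n:Y_n\to\mathbb R$ are bounded, upper semicontinuous, and satisfy $f_{n+k}\leq f_n+f_k\circ T^n$. Put
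$$
Z_n=\sup_{y\in X}\sum_{T^nx=y}e^{f_n(x)}.
$$
Then
$$
\lim_{n\to\infty}Z_n^{1/n}=\max_\mu\ \exp\Big(F(\mu)+\lim_{n\to\infty}\frac1n\int f_n\,d\mu\Big),
$$
where $\mu$ ranges over the $T$-invariant probability measures on $\bigcap Y_n$. Both sides are $0$ if this set is empty.
\end{prop}

\begin{proof}
Both limits exist by subadditivity, since $Z_{n+k}\leq Z_nZ_k$. If $\bigcap Y_n$ is empty then so is some $Y_n$, and we exclude this case.

By compactness there is $\epsilon>0$ such that distinct points with the same image are at least $\epsilon$ apart. Let $\mathcal B$ be the Borel $\sigma$-algebra and $\mathcal P$ any finite Borel partition of $X$ into sets of diameter less than $\epsilon$. A point $x\in Y$ is determined by $Tx$ and its cell in $\mathcal P$. So for any probability $\pi$ on $Y$, the mean entropy of its conditional measures on the fibers of $T$ is
$$
F(\pi)=H_\pi(\mathcal P\mid T^{-1}\mathcal B).
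$$
If $\pi$ is carried by $Y_n$ and $\pi_y$ are its conditional measures on the fibers of $T^n$, the chain rule for conditional entropy gives
\begin{equation}\label{E:entchain}
\int H(\pi_y)\,d(T^n_*\pi)(y)=\sum_{k=0}^{n-1}F(T^k_*\pi).
\end{equation}

Recall that $H(p)+\sum p_ja_j\leq\log\sum e^{a_j}$ for every probability vector $p$, with equality when $p_j$ is proportional to $e^{a_j}$. For invariant $\mu$, this inequality and (\ref{E:entchain}) give $nF(\mu)+\int f_n\,d\mu\leq\log Z_n$. This proves that the left side of the asserted formula is at least the right.

For the converse, choose $y_n$ at which the sum defining $Z_n$ is at least $Z_n/2$. Let $\pi_n$ be the probability on $T^{-n}(y_n)$ with weights proportional to $e^{f_n}$. By the equality case and (\ref{E:entchain}),
\begin{equation}\label{E:gibbs}
\log\frac{Z_n}2\leq\sum_{k=0}^{n-1}F(T^k_*\pi_n)+\int f_n\,d\pi_n .
\end{equation}
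Pass to a subsequence along which $\mu_n=\frac1n\sum_{k<n}T^k_*\pi_n$ converges weakly to a measure $\mu$ on $Y$. Then $T_*\mu=\mu$. Since $Y_p$ is closed and $\mu_n(Y_p)\to1$ for each $p$, the measure $\mu$ is carried by $\bigcap Y_p$.

Choose $\mathcal P$ with $\mu$-null boundaries. Choose also an increasing sequence of finite partitions $\mathcal Q_j$ with $\mu$-null boundaries and diameters tending to zero. The function $\pi\mapsto H_\pi(\mathcal P\mid T^{-1}\mathcal Q_j)$ majorizes $F$, is concave, and is continuous at $\mu$. Therefore
$$
\limsup_n\frac1n\sum_{k<n}F(T^k_*\pi_n)\leq H_\mu(\mathcal P\mid T^{-1}\mathcal Q_j),
$$
and the right side tends to $F(\mu)$ as $j\to\infty$, by martingale convergence.

Finally, fix $p$ and extend $f_p$ to $Y$ by the constant $\inf f_p$. It remains upper semicontinuous. Cut an orbit of length $n$ into blocks of length $p$, in each of the $p$ possible positions, and add the resulting inequalities. This gives
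$$
pf_n\leq\sum_{k<n}f_p\circ T^k+C_p\qquad\text{on }Y_n,
$$
with $C_p$ independent of $n$. Hence $\limsup\frac1n\int f_n\,d\pi_n\leq\frac1p\int f_p\,d\mu$. Letting $p\to\infty$ and using (\ref{E:gibbs}), we obtain the reverse inequality, and $\mu$ attains the maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Proposition~\ref{P:var} with $X=\partial\B$, $Y=E$, $T=\varphi$ and
$$
f_n=-\beta\log d_n-\tfrac12\log\det q_n+(m-1)\log2 .
$$
These functions are continuous on $Y_n=E_n$. They are subadditive by Lemma~\ref{L:chain} and Proposition~\ref{P:det}(a), and $Z_n=2^{m-1}Z(\varphi_n)$. By Proposition~\ref{P:det}(c),
$$
\frac1n\int f_n\,d\mu\to-\int\log(d^\beta J)\,d\mu\qquad(\mu\in\mathcal M).
$$
Together with (\ref{E:proto}), this proves (\ref{E:main}).

Next apply Proposition~\ref{P:var} with $X=Y=K$ and $f_n=-\sum_{k<n}\log(d^\beta J)\circ\varphi_k$, as Proposition~\ref{P:det}(b) allows. This shows that the expressions (\ref{E:main}) and (\ref{E:transfer}) are equal.

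It remains to find $r(C_\varphi)$. The constants are eigenfunctions, so $r(C_\varphi)\geq\max\{1,r_e(C_\varphi)\}$. A point $\lambda$ of the spectrum with $|\lambda|>r_e(C_\varphi)$ is an eigenvalue. If $f$ is an eigenfunction and $f(z)\neq0$, then
$$
|\lambda|^n|f(z)|=|f(\varphi_n(z))|\leq\|f\|\,(1-|\varphi_n(z)|^2)^{-\beta/2},
$$
so $|\lambda|\leq\alpha^{-\beta/2}$ by (\ref{E:escape}). In the elliptic case this says $|\lambda|\leq1$. In the non-elliptic case the point mass at $\tau$ belongs to $\mathcal M$, and (\ref{E:main}) gives
\begin{equation}\label{E:DWlower}
r_e(C_\varphi)^2\geq\frac{1}{\alpha^\beta J(\tau)}\geq\alpha^{-\beta},
\end{equation}
so no such $\lambda$ exists.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{T:main}, $r_e(C_\varphi)=0$ if and only if $K$ is empty, and then some power of $C_\varphi$ is compact. If $K$ is finite and nonempty, then
$$
r_e(C_\varphi)=\max\ \prod_{j=1}^p\big(d(\zeta_j)^\beta J(\zeta_j)\big)^{-1/2p},
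$$
the maximum being over the periodic orbits $\{\zeta_1,\dots,\zeta_p\}\subset\partial\B$.
\end{cor}
\begin{proof}
If $K$ is empty then $Z(\varphi_n)=0$ for large $n$. Otherwise $\mathcal M$ is nonempty and (\ref{E:main}) is positive. If $K$ is finite, every invariant measure is an average of the uniform measures on cycles, and has folding entropy zero.
\end{proof}

\section{Cowen's formula}\label{S:cowen}

We now compare Theorem~\ref{T:main} with (\ref{E:cowen}). Put
$$
M_n=\max_{0\leq j\leq n}\frac{1+|\varphi_j(0)|}{1-|\varphi_j(0)|}.
$$
By (\ref{E:escape}), $\limsup M_n^{1/n}\leq1/\alpha$. By (\ref{E:dlower}), $d_j\geq1/M_n$ on $E_j$ for $j\leq n$. In particular
\begin{equation}\label{E:lyap}
\int\log d\,d\mu\geq\log\alpha\qquad(\mu\in\mathcal M).
\end{equation}
Let $J_{\min}$ be the minimum of $J$ on $K$, or $1$ if $K$ is empty. The next theorem shows that on the Hardy and Bergman spaces the entropy term cannot by itself make Cowen's formula fail.

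\begin{thm}\label{T:positive}
Let $\beta\geq m$, and let $\varphi$ be $C^2$ on the closed ball with $C_\varphi$ bounded on $H^2_{m,\beta}$. Then
$$
\alpha^{-\beta/2}\leq r(C_\varphi)\leq\alpha^{-\beta/2}J_{\min}^{-1/2}.
$$
Cowen's formula holds if $A_\zeta$ vanishes on $V_\zeta$ for every $\zeta\in K$. In particular it holds if at each point of $K$ either $A_\zeta=0$ or $g_\zeta$ is positive definite.
\end{thm}

\begin{proof}
The lower bound is trivial for elliptic maps and follows from (\ref{E:DWlower}) otherwise. For the upper bound it suffices, by Theorem~\ref{T:main}, to show that
\begin{equation}\label{E:entropybound}
F(\mu)-\beta\int\log d\,d\mu\leq\beta\log(1/\alpha)\qquad(\mu\in\mathcal M,\ \beta\geq m).
\end{equation}

Choose $\epsilon>0$ so that distinct points of $E$ with the same image satisfy $|1-\langle\zeta,\zeta'\rangle|\geq\epsilon$. For $\zeta\in E_n$ and $0\leq k\leq n$ we have
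$$
d_k(\zeta)=\frac{d_n(\zeta)}{d_{n-k}(\varphi_k(\zeta))}\leq M_nd_n(\zeta).
$$
Suppose that $\zeta\neq\zeta'$ lie in the same fiber of $\varphi_n|_{E_n}$ and that $M_nd_n\leq t$ at both points. Let $k<n$ be the last time at which their orbits differ. Applying (\ref{E:twopoint}) to $\varphi_k$ gives
$$
\epsilon\leq|1-\langle\varphi_k(\zeta),\varphi_k(\zeta')\rangle|\leq t\,|1-\langle\zeta,\zeta'\rangle|.
$$
Now $|1-\langle\zeta,\zeta'\rangle|^{1/2}$ is a metric on the sphere, and its balls of radius $\delta\leq1$ have measure $\sim\delta^{2m}$ \cite[Section 5.1]{Rudin}. So for $t\geq1$ a fiber contains at most $Ct^m$ points with $M_nd_n\leq t$.

The values of $M_nd_n$ lie between $1$ and $C^n$. Grouping them into dyadic intervals, we get
$$
\sum_{\varphi_n(\zeta)=\eta}d_n(\zeta)^{-\beta}\leq C\sum_{0\leq j\leq Cn}2^{jm}\big(2^{-j}M_n\big)^\beta\leq CnM_n^\beta ,
$$
with $C$ independent of $n$ and $\eta$. Proposition~\ref{P:var} with $f_n=-\beta\log d_n$ now yields (\ref{E:entropybound}).

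Finally, $|L_\zeta v|^2=|v|^2-\re A_\zeta(v)$ on $V_\zeta$. If $A_\zeta$ vanishes there, then $L_\zeta$ is isometric on $V_\zeta$ and $J(\zeta)=1$.
\end{proof}

For hyperbolic maps and large $\beta$, the correction to Cowen's formula comes from a single point.

\begin{thm}\label{T:hyperbolic}
Let $\varphi$ be hyperbolic, $C^2$ on the closed ball, and satisfy Wogen's condition. If $\beta$ is so large that $\alpha^{2(\beta-m)}\leq J_{\min}$, then on $H^2_{m,\beta}$
$$
r(C_\varphi)=\alpha^{-\beta/2}J(\tau)^{-1/2}.
$$
\end{thm}

\begin{proof}
The hypothesis forces $\beta\geq m$. Let $P(\mu)$ denote the exponent in (\ref{E:main}). We must show that $P$ is maximized by the point mass $\delta_\tau$.

Any $\mu\in\mathcal M$ other than $\delta_\tau$ can be written as $t\delta_\tau+(1-t)\mu'$ with $\mu'\in\mathcal M$ and $\mu'(\{\tau\})=0$. By invariance $\mu'(\varphi^{-1}(\tau))=0$. Hence $F(\mu)=(1-t)F(\mu')$ and $P(\mu)=tP(\delta_\tau)+(1-t)P(\mu')$.

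By (\ref{E:twopoint}), for $\zeta\in K\setminus\{\tau\}$,
$$
\alpha^nd_n(\zeta)\geq\frac{|1-\langle\varphi_n(\zeta),\tau\rangle|^2}{|1-\langle\zeta,\tau\rangle|^2}.
$$
By Poincar\'e recurrence, $\limsup\alpha^nd_n\geq1$ almost everywhere with respect to $\mu'$. Birkhoff's theorem then gives $\int\log d\,d\mu'\geq\log(1/\alpha)$. Combining this with (\ref{E:entropybound}) for the exponent $m$, we find
$$
P(\mu')\leq m\log\frac1\alpha-(\beta-m)\log\frac1\alpha-\log J_{\min}\leq\beta\log\frac1\alpha\leq P(\delta_\tau).\qedhere
$$
\end{proof}

For a linear fractional map and $\zeta\in E$, (\ref{E:d}) shows that $1-\langle\varphi(z),\varphi(\zeta)\rangle$ is a nonzero multiple of $1-\langle z,\zeta\rangle$ divided by an affine function. Hence $A_\zeta=0$ and $\varphi|_E$ is injective. Thus $J=1$ and $F=0$, and Theorem~\ref{T:main} together with (\ref{E:lyap}) recovers the formula of \cite{JuryLFT} for all $\beta>0$.

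We turn to examples in which $J<1$. Let $m\geq2$ and $0<a<1$, write $z=(z_1,z')$, and define
$$
\sigma(z)=\Big(z_1+\frac{1-a^2}2\sum_{j=2}^mz_j^2,\ az'\Big),\qquad\chi(z)=\big(z_1^3,\ \sqrt3\,z_1z'\big).
$$
We also use the automorphisms
$$
\theta(z)=\frac{(sz_1+t,\ z')}{\bar tz_1+\bar s},
$$
where $(s,t)$ is $(1,0)$, or $(1+i,-i)$, or $(\cosh b,\sinh b)$ with $b>0$.

\begin{thm}\label{T:examples}
The maps $\theta\circ\sigma$ and $\chi\circ\sigma$ are self-maps of $\B$ and induce bounded composition operators on $H^2_{m,\beta}$ for every $\beta>0$.
\begin{itemize}
\item[(a)] For the three choices of $\theta$, the map $\varphi=\theta\circ\sigma$ is respectively elliptic, parabolic, and hyperbolic with $\alpha=e^{-2b}$. In each case
$$
r(C_\varphi)=\alpha^{-\beta/2}\,a^{-(m-1)/2}.
$$
\item[(b)] The polynomial $\varphi=\chi\circ\sigma$ has $\varphi(0)=0$ and $\varphi'(0)=0$, and
$$
r_e(C_\varphi)=3^{(1-\beta)/2}\,a^{-(m-1)/2}.
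$$
The maximum in (\ref{E:main}) is not attained on any periodic orbit.
\end{itemize}
\end{thm}

\begin{proof}
Put $c=(1-a^2)/2$ and $x=|z'|^2$. For $|z|\leq1$,
\begin{align*}
|\sigma(z)|^2&\leq(\sqrt{1-x}+cx)^2+(1-2c)x\\
&=1-2cx(1-\sqrt{1-x})+c^2x^2\leq1-c(1-c)x^2 .
\end{align*}
So $\sigma$ is a self-map of $\B$. Its contact set is the circle $\{(\lambda,0):|\lambda|=1\}$, which it fixes pointwise. At $(\lambda,0)$ we have
$$
d=1,\qquad L=aI,\qquad g(v)=(1-a^2)\Big(|v|^2-\re\big(\bar\lambda\textstyle\sum_jv_j^2\big)\Big).
$$
The null space of $g$ is $N_\lambda=\lambda^{1/2}\mathbb R^{m-1}$.

Next, $|\chi(z)|^2\leq1-(1-|z_1|^2)^3$, so $\chi$ is also a self-map. At $(\lambda,0)$ it has $d=3$, $L=\lambda I$ and $g=0$. Each $\theta$ preserves the same circle and has $g=0$ there, and its $L$ is a unimodular scalar, equal to $1$ at $e_1$.

By Lemma~\ref{L:chain}, each of our compositions has $E=K$ equal to the circle. It has the same form $g$ as $\sigma$, and its $L$ is a scalar of modulus $a$. Thus $q=g+a^2|\cdot|^2$ is positive definite, and $C_\varphi$ is bounded.

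(a) On the disk $z'=0$ the map $\varphi$ agrees with $\theta$. This determines its type and shows that $d(e_1)=\alpha$. It is injective on $K$, so $F=0$. Since $V_{(\lambda,0)}\subset N_\lambda$, we have $J\geq a^{m-1}$ on $K$. At the fixed point $e_1$ we have $L=aI$, so $V_{e_1}=\mathbb R^{m-1}$ and $J(e_1)=a^{m-1}$. By (\ref{E:lyap}), the maximum in (\ref{E:main}) is attained at the point mass at $e_1$.

(b) The map on the circle is $\lambda\mapsto\lambda^3$, and $L=a\lambda I$ carries $N_\lambda$ onto $N_{\lambda^3}$. Hence $V_{(\lambda,0)}=N_\lambda$, $J=a^{m-1}$ and $d=3$ throughout $K$. The sum in (\ref{E:transfer}) is therefore $(3^{1-\beta}a^{1-m})^n$. A periodic orbit has $F=0$ and gives only $3^{-\beta}a^{1-m}$ in (\ref{E:main}).
\end{proof}

The simplest of these counterexamples can be checked by hand. For $m=2$ we have $\sigma_n(z)=(z_1+c_nz_2^2,a^nz_2)$ with $2c_n=1-a^{2n}$. By the binomial theorem and the orthogonality of monomials,
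$$
\lim_{k\to\infty}\frac{\|z_1^k\circ\sigma_n\|_\beta^2}{\|z_1^k\|_\beta^2}=\sum_{j\geq0}\binom{2j}{j}c_n^{2j}=\frac1{\sqrt{1-4c_n^2}}\geq\frac{a^{-n}}{\sqrt2},
$$
so $r(C_\sigma)\geq a^{-1/2}$. Each iterate satisfies Wogen's condition, but the iterates converge exponentially fast to the retraction $(z_1+\frac12z_2^2,0)$, which does not.

Our methods use smoothness in an essential way. For symbols which are neither smooth nor in the Schur-Agler class we have no formula. Theorem~\ref{T:hyperbolic} suggests a first test case.

\begin{ques}
Let $\varphi$ be any hyperbolic self-map of $\B$ such that $C_\varphi$ is bounded on the Hardy space. Is $\alpha^{\beta/2}r(C_\varphi)$ independent of $\beta$ for all large $\beta$? If so, is its value determined by the behavior of $\varphi$ near the Denjoy-Wolff point?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Bayart} F. Bayart, \emph{Parabolic composition operators on the ball}, Adv. Math. 223 (2010), 1666--1705.

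\bibitem{BC} F. Bayart and S. Charpentier, \emph{Hyperbolic composition operators on the ball}, Trans. Amer. Math. Soc. 365 (2013), 911--938.

\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. 20 (2008), 639--657.

\bibitem{Choe} B. R. Choe, \emph{The essential norms of composition operators}, Glasgow Math. J. 34 (1992), 143--155.

\bibitem{CimaMath} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. 179 (1997), 59--63.

\bibitem{Cowen} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory 9 (1983), 77--106.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{JC} L. Jiang and Z. Chen, \emph{Spectra of linear fractional composition operators on $H^2(B_N)$}, arXiv:1011.6020.

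\bibitem{JuryPAMS} M. T. Jury, \emph{Reproducing kernels, de Branges-Rovnyak spaces, and norms of weighted composition operators}, Proc. Amer. Math. Soc. 135 (2007), 3669--3675.

\bibitem{JuryLFT} M. T. Jury, \emph{Norms and spectral radii of linear fractional composition operators on the ball}, J. Funct. Anal. 254 (2008), 2387--2400; arXiv:0707.3425.

\bibitem{JuryVal} M. T. Jury, \emph{Valiron's theorem in the unit ball and spectra of composition operators}, J. Math. Anal. Appl. 368 (2010), 482--490.

\bibitem{KP} H. Koo and I. Park, \emph{Composition operators on holomorphic Sobolev spaces in $B_n$}, J. Math. Anal. Appl. 369 (2010), 232--244.

\bibitem{KS} H. Koo and W. Smith, \emph{Composition operators induced by smooth self-maps of the unit ball in $\C^N$}, J. Math. Anal. Appl. 329 (2007), 617--633.

\bibitem{LS} Yu. D. Latushkin and A. M. Stepin, \emph{Weighted translation operators and linear extensions of dynamical systems}, Russian Math. Surveys 46 (1991), no. 2, 95--165.

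\bibitem{LWZ} Z. Li, W. Wu and Y. Zhu, \emph{Preimage pressure, stable pressure and equilibrium states}, J. Differential Equations 269 (2020), 6311--6342.

\bibitem{MacCluer} B. D. MacCluer, \emph{Iterates of holomorphic self-maps of the unit ball in $\C^N$}, Michigan Math. J. 30 (1983), 97--106.

\bibitem{Rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Ruelle} D. Ruelle, \emph{Positivity of entropy production in nonequilibrium statistical mechanics}, J. Statist. Phys. 85 (1996), 1--23.

\bibitem{Shapiro} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. 125 (1987), 375--404.

\bibitem{Wogen} W. R. Wogen, \emph{The smooth mappings which preserve the Hardy space $H^2_{B_n}$}, Oper. Theory Adv. Appl. 35 (1988), 249--263.

\bibitem{WZ} W. Wu and Y. Zhu, \emph{On preimage entropy, folding entropy and stable entropy}, Ergodic Theory Dynam. Systems 41 (2021), 1217--1249.

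\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\end{thebibliography}
\end{document}
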